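\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}
\title{A short proof of the higher order asymptotic expansions\\
for nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a solution of
$$
\partial_tu=\Delta u+F(x,t,u,\nabla u)\quad\mbox{in}\quad\R^N\times(0,\infty)
$$
which decays like the Gauss kernel and whose initial function has a finite moment of real order $K\ge0$.
Ishige and Kawakami constructed its higher order asymptotic expansions and estimated the errors.
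We give a short, self-contained proof of their theorem.
All the error estimates come from one pointwise bound for a truncated Mehler series,
and this bound follows from Cauchy's inequality in one complex variable.
\end{abstract}

\section{Introduction}
We study the large time behavior of a solution $u$ of
\begin{equation}\label{eq:1.1}
\partial_tu=\Delta u+F(x,t,u,\nabla u)\quad\mbox{in}\quad\R^N\times(0,\infty),
\qquad u(x,0)=\varphi(x)\quad\mbox{in}\quad\R^N.
\end{equation}
Here $N\ge1$, the function $F$ is continuous on $\R^N\times(0,\infty)\times\R\times\R^N$, and
$$
\varphi\in L^1_K:=L^1(\R^N,(1+|x|)^Kdx),\qquad K\ge0.
$$
Write $F[v](x,t):=F(x,t,v(x,t),\nabla v(x,t))$.
Denote by $\cS$ the class of functions $v\in L^\infty_{loc}(0,\infty:W^{1,\infty}(\R^N))$ for which
$t^{N/2}(\|v(t)\|_{L^\infty}+t^{1/2}\|\nabla v(t)\|_{L^\infty})$ is bounded on $(0,\infty)$.
Given $A>1$, we use two conditions from \cite{IK}.
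\begin{itemize}
\item[$(C_A)$] There is a constant $C$ such that, almost everywhere,
$$
|F[u]|\le C(1+t)^{-A}\big(|u|+(1+t)^{1/2}|\nabla u|\big).
$$
\item[$(F_A)$] $F[0]=0$, and for each pair $v_1,v_2\in\cS$ there is a constant $C$ such that, almost everywhere,
$$
|F[v_1]-F[v_2]|\le C(1+t)^{-A}\big(|v_1-v_2|+(1+t)^{1/2}|\nabla v_1-\nabla v_2|\big).
$$
\end{itemize}
Under these conditions Ishige and Kawakami \cite[Theorem~4.1]{IK} proved that $u$ is approximated by
an explicit sequence $U_0,U_1,\dots$.
Each step improves the relative error by a factor $t^{-(A-1)}$, until the rate $t^{-K/2}$ of the heat equation is reached.
They applied this to convection-diffusion equations, the Keller--Segel system and semilinear systems.

Expansions of solutions of the heat equation in terms of moments are classical; see for example \cite{DZ}.
The proof in \cite{IK} uses a moment-cancelling operator $P_{[K]}(t)$
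and a series of lemmas from \cite{IIK} and \cite{IK0}.
It treats the bounds on $U_n$, the $L^q$ error, the weighted error and the $o$-estimate by four separate arguments,
one of which is a dyadic integral inequality.

The closest later work is that of Ishige, Kawakami and Kobayashi \cite{IKK}.
They obtained sharp weighted estimates for the linear problem, for a wide class of kernels.
Their proof cuts the data at a variable radius, cancels the moments of the inner part again,
and estimates four resulting pieces.
For fractional diffusion, Ishige and Kawakami \cite{IK2} expand the kernel in space and in time,
in the spirit of Fujigaki and Miyakawa \cite{FM}, and estimate the two Taylor remainders separately.
Kusaba and Ozawa \cite{KO} treat power nonlinearities and integer weights by commutator identities and Hermite polynomials.

In this paper we prove \cite[Theorem~4.1]{IK} in full by a shorter route.
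Let $G(x,t):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. The kernel of $e^{(t-s)\Delta}P_{[K]}(s)$ turns out to be
the Taylor remainder of order $[K]$, evaluated at $\theta=1$, of the single function
$$
\theta\mapsto G\big(x-\theta y,\,1+t-\theta^2(1+s)\big).
$$
Cauchy's inequality bounds the Taylor coefficients by a geometric sequence.
Summing its tail when the ratio is small, and its head otherwise, gives a pointwise Gaussian bound (Lemma~\ref{lem:2.2}).
This bound handles all $q$, all weights, the gradient, all $0\le s<t$ and all real $K$ at once.
One induction in one norm then proves the theorem, and no result of the papers above is used.

Several ingredients are borrowed.
The functions $U_n$ and the plan of iterating a linear estimate are those of \cite{IK0,IK}.
Our norm is a variant of the quantity $E_{K,\infty}$ in \cite{IKK}, and estimates of the strength of Section~3
are contained in \cite[Theorems~1.1 and 1.2]{IKK}.
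The Taylor series above is Mehler's formula \cite{M}, written with the heat polynomials of Rosenbloom and Widder \cite{RW}.
In self-similar variables $P_{[K]}(t)$ is a spectral projection of the Fokker--Planck operator,
and Lemma~\ref{lem:3.1} is an analogue of the weighted $L^2$ estimate of Gallay and Wayne \cite[Appendix~A]{GW}.
Our contribution is the proof through Lemma~\ref{lem:2.2}.
Unlike the method of \cite{IKK}, it depends on the analyticity of the Gauss kernel.

Section~2 contains the notation and the kernel bound, and Section~3 the linear estimate.
The main theorem is stated in Section~4 and proved in Section~5.
Section~6, which is not needed for that proof, deals with the simplified profiles of \cite[Theorem~4.2]{IK}.

\section{Notation and preliminary results}
\subsection{Notation and the operator $P_{[K]}(t)$}
Let $m:=[K]$ be the integer part of $K$, and put $a:=A-1>0$.
We write $f_1\preceq f_2$ if $f_1\le Cf_2$ with $C$ independent of the space and time variables,
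and we abbreviate
$$
T:=1+t,\qquad S:=1+s.
$$
Let $\|\cdot\|_q$ be the norm of $L^q(\R^N)$, let $|||f|||_l:=\int(1+|x|)^l|f|\,dx$, and let $e^{t\Delta}f:=G(t)*f$.
A solution of \eqref{eq:1.1} is a function $u\in L^\infty_{loc}(0,\infty:W^{1,1}(\R^N))$ such that
\begin{equation}\label{eq:2.1}
u(t)=e^{t\Delta}\varphi+\int_0^te^{(t-s)\Delta}F[u](s)\,ds.
\end{equation}
As usual, $u$ is identified with the right-hand side, so that \eqref{eq:2.1} holds for each $t>0$.

For a multi-index $\alpha$ put $g_\alpha(x,t):=\frac{(-1)^{|\alpha|}}{\alpha!}\partial_x^\alpha G(x,1+t)$.
For $f\in L^1_K$, $t\ge0$ and $|\alpha|\le m$, define recursively, as in \cite{IIK,IK},
\begin{equation}\label{eq:2.2}
M_\alpha(f,t):=\int x^\alpha f\,dx-\sum_{\rho\le\alpha,\ \rho\ne\alpha}M_\rho(f,t)\int x^\alpha g_\rho(x,t)\,dx,
\end{equation}
where $\rho\le\alpha$ is meant componentwise. Set
$$
P_{[K]}(t)f:=f-\sum_{|\alpha|\le m}M_\alpha(f,t)g_\alpha(t),
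\qquad
E(t,s):=e^{(t-s)\Delta}P_{[K]}(s)\quad(0\le s<t).
$$
We measure functions by
$$
\|f\|_{(t)}:=\int\Big(1+\frac{|x|}{\sqrt T}\Big)^K|f|\,dx+t^{\frac N2}\|f\|_\infty,
\qquad
\cN(v,t):=\|v(t)\|_{(t)}+t^{\frac12}\|\nabla v(t)\|_{(t)},
$$
with $\|f\|_{(0)}:=|||f|||_K$. For $q\in[1,\infty]$ and $l\in[0,K]$,
H\"older's inequality and a comparison of the weights give
\begin{equation}\label{eq:2.3}
t^{\frac N2(1-\frac1q)}\|f\|_q+T^{-\frac l2}|||f|||_l
\preceq\|f\|_{(t)}\preceq\|f\|_1+T^{-\frac K2}|||f|||_K+t^{\frac N2}\|f\|_\infty.
\end{equation}
Finally, $B_\beta(t)$ stands for $(1+t)^\beta$ if $\beta>0$, for $\log(2+t)$ if $\beta=0$, and for $1$ if $\beta<0$.

\subsection{The kernel of $E(t,s)$}
Define the heat polynomials $h_\alpha(\cdot,s)$, of degree $|\alpha|$, by
\begin{equation}\label{eq:2.4}
e^{y\cdot\xi-S\,\xi\cdot\xi}=\sum_\alpha h_\alpha(y,s)\frac{\xi^\alpha}{\alpha!},\qquad\xi\in{\bf C}^N.
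\end{equation}

\begin{lemma}\label{lem:2.1}
For $f\in L^1_K$, $|\alpha|\le m$ and $0\le s<t$,
\begin{equation}\label{eq:2.5}
M_\alpha(f,s)=\int h_\alpha(y,s)f(y)\,dy,\qquad M_\alpha(e^{(t-s)\Delta}f,t)=M_\alpha(f,s).
\end{equation}
Moreover, $E(t,s)$ is the integral operator with kernel
$$
R(x,y;t,s):=G(x-y,t-s)-\sum_{|\alpha|\le m}h_\alpha(y,s)g_\alpha(x,t).
$$
\end{lemma}
\begin{proof}
By integration by parts, $\int x^\alpha g_\rho\,dx$ equals $1$ if $\rho=\alpha$ and vanishes unless $\rho\le\alpha$.
So \eqref{eq:2.2} says that $P_{[K]}(s)f$ is orthogonal to all polynomials of degree at most $m$.
Next, $\int e^{x\cdot\xi}G(x,\tau)\,dx=e^{\tau\,\xi\cdot\xi}$ yields
$$
\int e^{y\cdot\xi-S\,\xi\cdot\xi}g_\rho(y,s)\,dy=\frac{\xi^\rho}{\rho!},\qquad
\int e^{x\cdot\xi-T\,\xi\cdot\xi}G(x-y,t-s)\,dx=e^{y\cdot\xi-S\,\xi\cdot\xi}.
$$
Applying $\partial_\xi^\alpha$ at $\xi=0$, we get
$$
\int h_\alpha(y,s)g_\rho(y,s)\,dy=\delta_{\alpha\rho},\qquad
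\int h_\alpha(x,t)G(x-y,t-s)\,dx=h_\alpha(y,s).
$$
The first identity and $\int h_\alpha(y,s)P_{[K]}(s)f\,dy=0$ give the first formula in \eqref{eq:2.5}.
The second identity then gives the second formula.
The kernel is read off from \eqref{eq:2.5} and $e^{(t-s)\Delta}g_\alpha(s)=g_\alpha(t)$.
\end{proof}

The next lemma is the key to the proof.

\begin{lemma}\label{lem:2.2}
Put $\lambda:=(\sqrt S+|y|)/\sqrt T$ and $\mu:=\min\{\lambda^K,\lambda^{m+1}\}$.
Then, for $x,y\in\R^N$, $0\le s<t$ and $j=0,1$,
$$
(t-s)^{\frac j2}|\nabla_x^jR(x,y;t,s)|\preceq\mu\,G(x,2T)+\chi_{\{\lambda>1/4\}}\,G(x-y,2(t-s)).
$$
\end{lemma}
\begin{proof}
The function
$$
G(z,\tau)=(4\pi\tau)^{-\frac N2}e^{-z\cdot z/4\tau}=(2\pi)^{-N}\int_{\R^N}e^{iz\cdot\eta-\tau|\eta|^2}d\eta
$$
is holomorphic in $z\in{\bf C}^N$ and ${\rm Re}\,\tau>0$. Put
$$
\Phi(\theta):=G(x-\theta y,T-\theta^2S)
=(2\pi)^{-N}\int e^{ix\cdot\eta-T|\eta|^2}e^{-i\theta y\cdot\eta+\theta^2S|\eta|^2}d\eta.
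$$
Then $\Phi(1)=G(x-y,t-s)$. By \eqref{eq:2.4} with $\xi=-i\theta\eta$, the $k$-th Taylor coefficient of $\Phi$ at $\theta=0$ is
$$
\Phi_k=\sum_{|\alpha|=k}h_\alpha(y,s)g_\alpha(x,t).
$$
Hence $R=\Phi(1)-\sum_{k\le m}\Phi_k$.

Let $|\theta|\le1/(2\lambda)$, and write $x=\sqrt TX$, $\theta y=\sqrt Tb$ and $T-\theta^2S=T\tau$.
Then $|b|\le1/2$ and $|\tau-1|\le1/4$. Thus ${\rm Re}(1/\tau)\ge4/5$, $|1/\tau|\le4/3$, and
$$
{\rm Re}\,\frac{(X-b)\cdot(X-b)}{4\tau}\ge\frac{|X|^2}5-|X|-1.
$$
So $\Phi$ is holomorphic on this closed disc, and there
$$
|\nabla_x^j\Phi(\theta)|\preceq T^{-\frac{N+j}2}(1+|X|)e^{-|X|^2/5+|X|}\preceq T^{-\frac j2}G(x,2T).
$$
Since $t-s\le T$, Cauchy's inequality gives
\begin{equation}\label{eq:2.6}
(t-s)^{\frac j2}|\nabla_x^j\Phi_k|\le C(2\lambda)^kG(x,2T),\qquad k=0,1,2,\dots,
\end{equation}
where $C$ depends only on $N$.

If $\lambda\le1/4$, then $\theta=1$ lies inside the disc and $\nabla_x^jR=\sum_{k>m}\nabla_x^j\Phi_k$.
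We sum \eqref{eq:2.6} over $k>m$ and use $\sum_{k>m}(2\lambda)^k\preceq\lambda^{m+1}=\mu$.
If $\lambda>1/4$, we sum \eqref{eq:2.6} over $k\le m$ and use $\sum_{k\le m}(2\lambda)^k\preceq\lambda^m\preceq\mu$,
together with $(t-s)^{j/2}|\nabla^jG(x-y,t-s)|\preceq G(x-y,2(t-s))$.
\end{proof}

\section{Large time behavior for the linear problem}
We integrate the kernel bound first in space and then in time.

\begin{lemma}\label{lem:3.1}
Let $j=0,1$. There is a constant $C=C(N,K)$ such that
$$
T^{\frac K2}(t-s)^{\frac j2}\|\nabla^jE(t,s)f\|_{(t)}\le CS^{\frac K2}\|f\|_{(s)}
$$
whenever $0\le s<t$ and $\|f\|_{(s)}<\infty$. For fixed $s$ and $f$, the left-hand side tends to $0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Put $I:=\int\mu|f|\,dy$ and $f_*:=|f|\chi_{\{\lambda>1/4\}}$. By Lemma~\ref{lem:2.2},
$$
(t-s)^{\frac j2}|\nabla^jE(t,s)f|\preceq I\,G(\cdot,2T)+e^{2(t-s)\Delta}f_*,
$$
and $\|G(\cdot,2T)\|_{(t)}\preceq1$. On the set $\{\lambda>1/4\}$ we have $1\preceq\lambda^K\preceq\mu$ and
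$$
1+\frac{|x|}{\sqrt T}\le5\lambda\Big(1+\frac{|x-y|}{\sqrt{t-s}}\Big).
$$
Hence the integral part of $\|e^{2(t-s)\Delta}f_*\|_{(t)}$ is $\preceq I$.
Its $L^\infty$ part is $\preceq\|f_*\|_1\preceq I$ if $s\le t/2$, and is at most
$t^{N/2}\|f\|_\infty\preceq\|f\|_{(s)}$ if $s>t/2$. In the latter case $T\le2S$. Therefore
$$
T^{\frac K2}(t-s)^{\frac j2}\|\nabla^jE(t,s)f\|_{(t)}\preceq T^{\frac K2}I+\chi_{\{s>t/2\}}S^{\frac K2}\|f\|_{(s)}.
$$
Finally,
$$
T^{\frac K2}I=\int(\sqrt S+|y|)^K\min\{1,\lambda^{m+1-K}\}|f(y)|\,dy.
$$
This is at most $S^{K/2}\|f\|_{(s)}$. Since $m+1>K$, it tends to $0$ as $t\to\infty$ by dominated convergence.
\end{proof}

\begin{proposition}\label{prop:3.1}
Let $\varphi\in L^1_K$ and $\beta\in\R$. Let $f$ be measurable on $\R^N\times(0,\infty)$, with
\begin{equation}\label{eq:3.1}
S^{\frac K2}\|f(s)\|_{(s)}\preceq w(s):=s^{-\frac12}(1+s)^{\beta-\frac12}\qquad\mbox{for almost all }s>0.
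\end{equation}
Then the integral in
$$
z(t):=E(t,0)\varphi+\int_0^tE(t,s)f(s)\,ds
$$
converges absolutely, and $T^{K/2}\cN(z,t)\preceq B_\beta(t)$ for $t>0$.
If $\beta<0$, then $T^{K/2}\cN(z,t)\to0$ as $t\to\infty$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:3.1} with $s=0$ takes care of $E(t,0)\varphi$. For $j=0,1$, the same lemma gives
$$
H(t,s):=T^{\frac K2}t^{\frac j2}\|\nabla^jE(t,s)f(s)\|_{(t)}\preceq\Big(\frac t{t-s}\Big)^{\frac12}w(s).
$$
Since $w(s)\preceq w(t)$ for $t/2<s<t$, we obtain
$$
\int_0^{t/2}H\,ds\preceq\int_0^tw(s)\,ds\preceq B_\beta(t),\qquad
\int_{t/2}^tH\,ds\preceq t\,w(t)\le T^\beta\preceq B_\beta(t).
$$
These bounds justify differentiation in $x$ under the integral sign and prove the estimate.
Let $\beta<0$. Then $T^\beta\to0$ and $w\in L^1(0,\infty)$.
Also $H(t,s)\to0$ for almost every $s$ by Lemma~\ref{lem:3.1}, so $\int_0^{t/2}H\,ds\to0$ by dominated convergence.
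\end{proof}

\section{Main Theorem}
As in \cite{IK}, we consider solutions such that, for all $q\in[1,\infty]$ and $l\in[0,K]$,
\begin{equation}\label{eq:4.1}
\begin{split}
&\sup_{t>0}\,t^{\frac N2(1-\frac1q)}\big[\|u(t)\|_q+t^{\frac12}\|\nabla u(t)\|_q\big]<\infty,\\
&\sup_{t>0}\,(1+t)^{-\frac l2}\big[|||u(t)|||_l+t^{\frac12}|||\nabla u(t)|||_l\big]<\infty.
\end{split}
\end{equation}
These are the hypotheses (3.3) and (3.4) of \cite[Theorem~4.1]{IK}. The expansions are
\begin{equation}\label{eq:4.2}
\begin{split}
U_0(t)&:=\sum_{|\alpha|\le[K]}M_\alpha(u(t),t)g_\alpha(t),\\
U_n(t)&:=U_0(t)+\int_0^te^{(t-s)\Delta}P_{[K]}(s)F[U_{n-1}](s)\,ds,\qquad n\ge1.
\end{split}
\end{equation}

\begin{theorem}[Ishige--Kawakami]\label{thm:4.1}
Let $K\ge0$, $A>1$ and $\varphi\in L^1_K$. Suppose that a solution $u$ of \eqref{eq:1.1} satisfies \eqref{eq:4.1} and $(C_A)$.
Let $n\ge0$ be an integer, and if $n\ge1$ suppose also $(F_A)$.
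Then $U_n$ is well defined, and the following hold for $q\in[1,\infty]$, $l\in[0,K]$ and $j=0,1$.
\begin{itemize}
\item[\rm(i)] The bounds \eqref{eq:4.1} hold with $U_n$ in place of $u$.
\item[\rm(ii)] For $t>0$,
$$
t^{\frac N2(1-\frac1q)+\frac j2}\|\nabla^j[u(t)-U_n(t)]\|_q\preceq
\begin{cases}
T^{-\frac K2}+T^{-(n+1)(A-1)}&\mbox{if }2(n+1)(A-1)\ne K,\\
T^{-\frac K2}\log(2+t)&\mbox{if }2(n+1)(A-1)=K.
\end{cases}
$$
\item[\rm(iii)] If $2(n+1)(A-1)>K$, then the left-hand side in {\rm(ii)} is $o(t^{-K/2})$ as $t\to\infty$.
\item[\rm(iv)] The quantity $t^{\frac j2}T^{-\frac l2}|||\nabla^j[u(t)-U_n(t)]|||_l$ obeys the same estimates as in {\rm(ii)} and {\rm(iii)}.
In particular, for each $\sigma>0$ it is $\preceq T^{-\frac K2+\sigma}+T^{-(n+1)(A-1)}$ for $t>0$.
\end{itemize}
\end{theorem}
This is slightly more than is stated in \cite{IK}.
There (iii) has $O$ in place of $o$ when $K$ is not an integer, and (iv) consists of the last estimate only.
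The corresponding improvements for the linear problem are due to \cite{IKK}.

\section{Proof of Main Theorem}
By \eqref{eq:2.3}, hypothesis \eqref{eq:4.1} means that $\cN(u,t)$ is bounded. In particular $u\in\cS$.
Put
$$
U_{-1}:=0,\qquad F_{-1}:=0,\qquad F_n:=F[U_n]\quad(n\ge0),\qquad\gamma_n:=\frac K2-(n+1)a.
$$
By $(C_A)$, the function $|||F[u](s)|||_K$ is integrable on bounded time intervals.
We may thus multiply \eqref{eq:2.1} by $h_\alpha(x,t)$ and use Fubini's theorem and \eqref{eq:2.5}. This gives
\begin{equation}\label{eq:5.1}
M_\alpha(u(t),t)=M_\alpha(\varphi,0)+\int_0^tM_\alpha(F[u](s),s)\,ds,\qquad|\alpha|\le m.
\end{equation}
We multiply \eqref{eq:5.1} by $g_\alpha(t)$, sum over $\alpha$, and subtract the result from \eqref{eq:2.1}.
This is the case $n=0$ of the identity
\begin{equation}\label{eq:5.2}
u(t)-U_n(t)=E(t,0)\varphi+\int_0^tE(t,s)\big(F[u]-F_{n-1}\big)(s)\,ds.
\end{equation}
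For $n\ge1$, the identity follows from the case $n=0$ and \eqref{eq:4.2} as soon as its integral converges absolutely.

We prove by induction on $n\ge-1$ that $U_n$ is well defined and
\begin{equation}\label{eq:5.3}
\sup_{t>0}\,\cN(U_n,t)<\infty,\qquad T^{\frac K2}\cN(u-U_n,t)\preceq B_{\gamma_n}(t).
\end{equation}
For $n=-1$ this holds because $\cN(u,t)$ is bounded.
Let $n\ge0$, and assume \eqref{eq:5.3} for $n-1$, so that $U_{n-1}\in\cS$.
Using $(C_A)$ if $n=0$, and $(F_A)$ for the pair $u,U_{n-1}$ if $n\ge1$, we find
\begin{equation}\label{eq:5.4}
\|(F[u]-F_{n-1})(s)\|_{(s)}\preceq s^{-\frac12}S^{-a-\frac12}\,\cN(u-U_{n-1},s)
\end{equation}
for almost all $s>0$. Put $\beta:=\max\{\gamma_n,-a/2\}$.
Then $\beta+a=\max\{\gamma_{n-1},a/2\}$, and so $B_{\gamma_{n-1}}(s)\preceq S^{\beta+a}$.
By \eqref{eq:5.4} and the induction hypothesis, $f=F[u]-F_{n-1}$ satisfies \eqref{eq:3.1}.
Since $B_\beta=B_{\gamma_n}$, Proposition~\ref{prop:3.1} applied to \eqref{eq:5.2} shows that
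$U_n$ is well defined, that the second estimate in \eqref{eq:5.3} holds, and that
\begin{equation}\label{eq:5.5}
\lim_{t\to\infty}T^{\frac K2}\cN(u-U_n,t)=0\qquad\mbox{if }\gamma_n<0.
\end{equation}
As $\gamma_n<K/2$, the function $T^{-K/2}B_{\gamma_n}(t)$ is bounded.
Hence $\cN(U_n,t)\le\cN(u,t)+\cN(u-U_n,t)$ is bounded, which completes the induction.

Now $T^{-K/2}B_{\gamma_n}(t)$ equals $T^{-(n+1)a}$, $T^{-K/2}\log(2+t)$ or $T^{-K/2}$,
according as $2(n+1)a$ is less than, equal to or greater than $K$.
In view of \eqref{eq:2.3}, assertions (i)--(iv) follow from \eqref{eq:5.3} and \eqref{eq:5.5}. \qed

\section{Application to simplified profiles}
In \cite[Theorem~4.2 and Corollary~4.1]{IK}, the function $U_0$ inside the nonlinear term of $U_1$ is replaced by
a combination of the $g_\alpha$ with constant coefficients. Proposition~\ref{prop:3.1} also covers this variant.

\begin{corollary}\label{cor:6.1}
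Assume the hypotheses of Theorem~{\rm\ref{thm:4.1}}, including $(F_A)$.
Let $d\in\{1,\dots,m+1\}$ with $d-1<2a$.
Then $M_\alpha:=\lim_{t\to\infty}M_\alpha(u(t),t)$ exists for $|\alpha|<d$. Put
$$
W:=\sum_{|\alpha|<d}M_\alpha g_\alpha,\qquad\tilde u(t):=U_0(t)+\int_0^tE(t,s)F[W](s)\,ds.
$$
If $d>\min\{m,2a\}$, let $\delta=a$. Otherwise let $\delta=d/2$ if $d<2a$, and let $\delta\in(0,a)$ be arbitrary if $d=2a$.
Then
$$
T^{\frac K2}\cN(u-\tilde u,t)\preceq B_{\frac K2-a-\delta}(t),
$$
and the left-hand side tends to $0$ as $t\to\infty$ if $K<2(a+\delta)$.
\end{corollary}
\begin{proof}
By \eqref{eq:2.4} we have $|h_\alpha(y,s)|\preceq(\sqrt S+|y|)^{|\alpha|}$.
So \eqref{eq:2.5} and \eqref{eq:5.4} with $n=0$ give
$|M_\alpha(F[u](s),s)|\preceq s^{-1/2}S^{|\alpha|/2-a-1/2}$.
By \eqref{eq:5.1}, $|M_\alpha(u(t),t)|\preceq B_{|\alpha|/2-a}(t)$,
and for $|\alpha|<2a$ the limit $M_\alpha$ exists with $|M_\alpha(u(t),t)-M_\alpha|\preceq T^{|\alpha|/2-a}$.
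Since $\cN(g_\alpha,t)\preceq T^{-|\alpha|/2}$,
$$
\cN(U_0-W,t)\preceq T^{-a}+\sum_{d\le|\alpha|\le m}T^{-\frac{|\alpha|}2}B_{\frac{|\alpha|}2-a}(t)\preceq T^{-\delta}.
$$
As in \eqref{eq:5.4}, $f=F[U_0]-F[W]$ then satisfies \eqref{eq:3.1} with $\beta=K/2-a-\delta\ge\gamma_1$.
Apply Proposition~\ref{prop:3.1} to $U_1(t)-\tilde u(t)=\int_0^tE(t,s)f(s)\,ds$,
and use \eqref{eq:5.3} and \eqref{eq:5.5} with $n=1$.
\end{proof}

\begin{remark}
For $\delta=a$ these are the rates in \cite[Theorem~4.2]{IK}.
The arXiv version of February 2012 asserts those rates also when $d\le\min\{m,2a\}$, but then they can fail.

To see this, let $N=1$, $d=1$, $a>1/2$ and $K>4a$.
Choose $0\not\equiv\psi\in C_0^\infty((1,2))$ with vanishing moments up to order $m$ and $|\psi|\le g_1(\cdot,0)/2$ on $(1,2)$. Put
$$
u(x,t):=g_1(x,t)+T^{-1-a}\psi(x/\sqrt T).
$$
The function $\partial_tu-\Delta u$ is $O(T^{-2-a})$ and is supported in $\{1<x/\sqrt T<2\}$, where $T^{-1}\preceq u$.
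Thus $\partial_tu=\Delta u+c(x,t)u$ with $c$ continuous and $|c|\preceq T^{-A}$, and all the hypotheses hold.
Here $U_0=g_1$ and $W=0$, so $\tilde u=g_1$ and $\|u(t)-\tilde u(t)\|_1=\|\psi\|_1T^{-a-1/2}$.
This is the rate of Corollary~\ref{cor:6.1}, and it is not $O(t^{-2a})$.
Theorem~\ref{thm:4.1} is unaffected.
\end{remark}

\begin{thebibliography}{99}
\bibitem{DZ} J. Duoandikoetxea and E. Zuazua,
Moments, masses de Dirac et d\'ecomposition de fonctions,
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 315} (1992), 693--698.

\bibitem{FM} Y. Fujigaki and T. Miyakawa,
Asymptotic profiles of nonstationary incompressible Navier--Stokes flows in the whole space,
SIAM J. Math. Anal. {\bf 33} (2001), 523--544.

\bibitem{GW} Th. Gallay and C. E. Wayne,
Invariant manifolds and the long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^2$,
Arch. Ration. Mech. Anal. {\bf 163} (2002), 209--258.

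\bibitem{IIK} K. Ishige, M. Ishiwata and T. Kawakami,
The decay of the solutions for the heat equation with a potential,
Indiana Univ. Math. J. {\bf 58} (2009), 2673--2707.

\bibitem{IK0} K. Ishige and T. Kawakami,
Refined asymptotic profiles for a semilinear heat equation,
Math. Ann. {\bf 353} (2012), 161--192.

\bibitem{IK} K. Ishige and T. Kawakami,
Asymptotic expansions of the solutions of the Cauchy problem for nonlinear parabolic equations,
arXiv:1202.1037; J. Anal. Math. {\bf 121} (2013), 317--351.
All statements and numbers quoted here refer to the arXiv version of February 2012.

\bibitem{IK2} K. Ishige and T. Kawakami,
Refined asymptotic expansions of solutions to fractional diffusion equations,
arXiv:2109.14193.

\bibitem{IKK} K. Ishige, T. Kawakami and K. Kobayashi,
Asymptotics for a nonlinear integral equation with a generalized heat kernel,
J. Evol. Equ. {\bf 14} (2014), 749--777; arXiv:1309.7118.

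\bibitem{KO} R. Kusaba and T. Ozawa,
Weighted estimates and large time behavior of small amplitude solutions to the semilinear heat equation,
arXiv:2306.15234.

\bibitem{M} F. G. Mehler,
Ueber die Entwicklung einer Function von beliebig vielen Variablen nach Laplaceschen Functionen h\"oherer Ordnung,
J. Reine Angew. Math. {\bf 66} (1866), 161--176.

\bibitem{RW} P. C. Rosenbloom and D. V. Widder,
Expansions in terms of heat polynomials and associated functions,
Trans. Amer. Math. Soc. {\bf 92} (1959), 220--266.
\end{thebibliography}
\end{document}
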